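# De Rham's splitting theorem for spaces with curvature bounded above

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a spectral theorem for affine maps between CAT(κ) spaces. It implies that every 1-Lipschitz affine map between CAT(0) spaces is the restriction of a product projection to a convex subset. It also extends the existence part of de Rham's theorem to singular spaces. A complete, simply connected, geodesically complete space of curvature bounded above is either a product, or is determined up to scale, among such metrics, by its constant speed geodesics. No group action, local compactness or dimension bound is assumed.

## 1. Introduction

Geodesics have constant speed, possibly zero, and products carry the $\ell^2$-metric. CAT(κ) spaces need not be complete. A space has *curvature bounded above* if every point has a ball that is CAT(κ) for some κ. It is *geodesically complete* if every local geodesic extends to one defined on $\mathbb R$. A map is *affine* if it sends geodesics to geodesics, and *locally affine* if it sends local geodesics to local geodesics.

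De Rham's theorem [dR] has two halves. One says that product decompositions are unique. This half is now known in great generality, by work of Foertsch–Lytchak [FL] and Lytchak [Ly2].

The other half produces decompositions: a complete simply connected manifold with reducible holonomy is a product. Reducible holonomy means that a second, non-proportional Riemannian metric has the same geodesics. So for metric spaces this half is a question about affine maps. The same question underlies Lenze's determination of the isometries of the Ebin metric [Le1], whose key hypothesis is that all affine maps from a given space to CAT(0) spaces are dilations.

### Previous results

- For Riemannian domains, affine maps were classified by Vilms [V] and, for arbitrary targets, by Lytchak [Ly1].
- Lytchak and Schroeder [LS] treated Lipschitz affine *functions* on a CAT(κ) space. These all come from an isometric embedding into a product with a Hilbert space.
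- Bennett, Mooney and Spatzier [BMS] showed that a continuous affine map between CAT(0) spaces is a product of dilations and a linear map. They require the domain to be proper and geodesically complete and to admit a geometric group action. They asked whether this extends to CAT(κ) spaces, or at least to CAT(κ) targets.
- Lenze [Le2], again assuming a geometric group action, characterized the domains that admit affine maps other than dilations.

### New results

**Theorem A (spectral theorem).** *Let $\kappa\ge0$ and let $F:X\to Y$ be an $L$-Lipschitz affine map between CAT(κ) spaces. If $\kappa>0$, assume that $X$ and $F(X)$ have diameter at most $1/\sqrt\kappa$. Then there are canonical finite Borel measures $\mu_{xy}$ on $[0,L]$, for $x,y\in X$, with the following properties.*

1. *$d_X(x,y)^2=\mu_{xy}([0,L])$ and $d_Y(Fx,Fy)^2=\int\rho^2\,d\mu_{xy}(\rho)$.*
2. *For every bounded Borel function $\psi\ge0$, the formula $d_\psi(x,y)=(\int\psi\,d\mu_{xy})^{1/2}$ defines a pseudometric. The map from $X$ onto the associated metric space $X_\psi$ is affine.*
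3. *If $\kappa=0$, every $X_\psi$ is CAT(0).*

Thus each finite Borel partition of $[0,L]$ embeds $X$ isometrically into a product, with the factors sorted by how much $F$ stretches them.

**Theorem B (splitting theorem).** *Let $X$ be a complete, simply connected, geodesically complete length space of curvature bounded above. Let $F$ be a continuous locally affine map from $X$ to a space of curvature bounded above. Then every Borel set $B\subset[0,\infty)$ determines a splitting*
$$X=X_B\times X_{B^c}.$$
*For each local geodesic $\gamma$, the squared speed of its $X_B$-component is a finite measure $\mu_\gamma(B)$ in $B$, and*
$$|(F\circ\gamma)'|^2=\int\rho^2\,d\mu_\gamma(\rho).$$
*Moreover:*

1. *If $X$ is irreducible, then $F$ multiplies all speeds by the same constant.*
2. *If $X$ is locally compact, then $X=X_1\times\dots\times X_n$ and $|(F\circ\gamma)'|^2=\sum\rho_i^2|\gamma_i'|^2$ for constants $\rho_i\ge 0$.*

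This removes the group action and properness from [BMS] and answers their question. (A domain that is not simply connected must be replaced by its universal cover.) It also contains de Rham's splitting. Given a parallel orthogonal decomposition $TM=E\oplus E'$, apply it to the identity from $(M,g)$ to $(M,g|_E+4g|_{E'})$.

**Corollary C.**

1. *A map $F:X\to Y$ of CAT(0) spaces is affine and 1-Lipschitz if and only if it is an isometric embedding $X\to Y\times Z$, with $Z$ a CAT(0) space, followed by the projection to $Y$.*
2. *A space $X$ as in Theorem B is a nontrivial product if and only if it carries a non-proportional length metric of curvature bounded above with the same topology and the same local geodesics.*
3. *A complete, geodesically complete CAT(0) space is irreducible if and only if all its continuous affine maps to CAT(0) spaces are dilations.*

So, for continuous maps, the affine rigidity hypothesis of [Le1] is exactly irreducibility.

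Simple examples explain the hypotheses. Finsler metrics on higher rank symmetric spaces show that the target needs a curvature bound [Ly1]. Linear maps on a Euclidean ball, and on an irreducible flat torus, show that Theorem B needs geodesic completeness and simple connectivity. Continuous spectrum occurs when one changes the weight in $L^2([0,1],\mathbb H^2)$. For $\kappa>0$ we claim no curvature bound for the spaces $X_\psi$ of Theorem A.

### Method

On a manifold one diagonalizes one metric tensor with respect to the other. A singular space has no such operator. We recover its resolvent from a metric version of the parallel sum of quadratic forms [AD], and realize the operator on a Hilbert space built from iterated tangent cones (§3). This lets us differentiate Lipschitz functions in spectral directions (§4). A symmetry argument replaces parallel transport (§5). The splitting is constructed in §§6–7.

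## 2. Pairs of metrics

A *segment* is an ordered pair $e=(x,y)$, identified with its geodesic $e:[0,1]\to X$. Write $|e|=d(x,y)$, $D=d^2$, and $\Delta_eg=g(y)-g(x)$ for a function $g$. For $f=(z,w)$, the quasi-inner product of [BN] is
$$\langle e,f\rangle=\tfrac12\big(D(x,w)+D(y,z)-D(x,z)-D(y,w)\big).$$

Call a CAT(κ) space *small* if $\kappa=0$, or if $\kappa>0$ and its diameter is less than $\pi/(2\sqrt\kappa)$. We use the following standard facts [BH, AKP]. The first three concern small spaces.

**(F1)** Geodesics are unique and balls are convex. For germs $\alpha,\beta$ of geodesics starting at $p$, the limit $d(\alpha,\beta)=\lim_{\varepsilon\to0}d(\alpha(\varepsilon),\beta(\varepsilon))/\varepsilon$ exists. The completion of the resulting metric space is the tangent cone $T_pX$, a CAT(0) Euclidean cone. In it we write $\langle u,w\rangle=\langle(0,u),(0,w)\rangle$. Then
$$d(u,\tau w)^2=|u|^2-2\tau\langle u,w\rangle+\tau^2|w|^2\qquad(\tau\ge0).$$

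**(F2)** Let $\log_px$ be the germ of $(p,x)$. The map $\log_p$ preserves distances from $p$. By hinge comparison it is $(1+\kappa r^2)$-Lipschitz on $\bar B(p,r)$.

**(F3)** Let $\dot e(s)$ be the germ of $e(s+\cdot)$. The right derivative of $D(z,e(s))$ is $-2\langle\log_{e(s)}z,\dot e(s)\rangle$. For a unit speed geodesic $m$ in $\bar B(z,r)$, the function $D(z,m(s))-(1-\kappa r^2)s^2$ is convex.

**(F4)** A geodesic space is CAT(0) if and only if $|\langle e,f\rangle|\le|e||f|$ for all $e,f$ [BN].

**(F5)** For $\kappa\ge0$, products of CAT(κ) spaces are CAT(κ). Their tangent cones and logarithms are products. If $K$ is a CAT(0) Euclidean cone and $w\ne0$, then $T_wK=\mathbb Rv\times K'$, where $\log_w(\tau w)=((\tau-1)v,0)$ for $\tau\ge0$.

Fix $b\geq1$ and put $I=[1,b]$. A **pair** is a set $X$ with two small CAT(κ) metrics $d\le d'\le\sqrt b\,d$ that have the same geodesics. It is a *CAT(0) pair* if $\kappa=0$. A prime on a metric quantity refers to $d'$.

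In the setting of Theorem A, take
$$d=d_X,\qquad D'(x,y)=d_X(x,y)^2+d_Y(Fx,Fy)^2,\qquad b=1+L^2.\tag{2.1}$$
This is a pair, because the graph of $F$ is convex in $X\times Y$. We construct measures in the variable $\lambda=1+\rho^2\in I$.

**Lemma 2.1.** *The tangent cones of a pair are CAT(0) pairs.*

*Proof.* The two metrics have the same germs, and $d\le d'\le\sqrt b\,d$ on germs. So the completions agree. Let $m_\varepsilon$ be the midpoint of $\alpha(\varepsilon)$ and $\beta(\varepsilon)$. By (F2), the points $\varepsilon^{-1}\log_pm_\varepsilon$ are approximate midpoints of $\alpha$ and $\beta$ for both metrics, with error tending to zero. Hence they converge to both midpoints. By continuity the two midpoint maps agree on $T_pX$, and so do the geodesics. ∎

A *chain* from $x$ to $y$ is a finite sequence of consecutive segments, each coloured red or blue. Let $a$ be the total $d$-length of the red segments and $a'$ the total $d'$-length of the blue ones. For $t>0$, the *cost* of the chain is $(a^2+ta'^2)^{1/2}$. Let $\delta_t(x,y)$ be the infimum of the costs.

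The $d$-length of a chain is at most $\sqrt{1+1/t}$ times its cost. Together with Minkowski's inequality, this shows that $\delta_t$ is a metric with
$$(1+1/t)^{-1/2}d\le\delta_t\le d.$$

For example, take a Hilbert space with $|v|'^2=\langle Av,v\rangle$. Adding up the steps of each colour gives
$$\delta_t(0,v)^2=\inf_w\big(|w|^2+t|v-w|'^2\big)=\langle r_t(A)v,v\rangle,\qquad r_t(\lambda)=\frac{t\lambda}{1+t\lambda}.\tag{2.2}$$
The functions $r_t$ span a dense subspace of $C(I)$. Indeed, expanding at $t=0$ shows that a signed measure annihilating them annihilates all $\lambda^k$ with $k\ge1$, and $0\notin I$.

**Lemma 2.2.** *There is $c_0=c_0(t,b)$ such that the following hold in every pair.*

*(a) For $x,y\in\bar B(p,r)$, we have $\delta_t(\log_px,\log_py)\le(1+c_0\kappa r^2)\delta_t(x,y)$.*

*(b) For germs at $p$, we have $\delta_t(\alpha(\varepsilon),\beta(\varepsilon))/\varepsilon\to\delta_t(\alpha,\beta)$.*

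*(c) Each segment $e$ has constant $\delta_t$-speed $\sigma_t(e)$. This speed equals $\delta_t(0,\dot e(s))$ for every $s\in[0,1)$, and*
$$\delta_t(e)\le\sigma_t(e)\le(1+c_0\kappa|e|^2)\,\delta_t(e).$$

*Proof.* (a) It suffices to consider chains of cost at most $2r$. These stay within a fixed multiple of $r$ from $p$. Apply (F2) to both metrics.

(b) Part (a) and the homogeneity of the cone give the lower bound on the $\liminf$. For the upper bound, choose a nearly optimal chain in $T_pX$ whose vertices are germs, and evaluate them at $\varepsilon$.

(c) By (b), the right and left $\delta_t$-speeds $h_\pm$ of $e$ exist everywhere, and $h_+(s)=\delta_t(0,\dot e(s))$. Almost everywhere both equal the metric derivative $h$ of this Lipschitz curve. Apply (a) at both ends of a subsegment:
$$\frac{\max\{h_+(s),h_-(s+r)\}}{1+c_0\kappa|e|^2r^2}\le\frac{\delta_t(e(s),e(s+r))}r\le\frac1r\int_s^{s+r}h.\tag{2.3}$$
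Let $\tilde h$ be a mollification of $h$. Then $\tilde h(s)$ and $\tilde h(s+r)$ are both at most $\frac1r\int_s^{s+r}\tilde h+O(r^2)$. This forces $\tilde h'\ge0$ and $\tilde h'\le0$. So $h$ is almost everywhere a constant $\sigma_t(e)$.

The middle term of (2.3) therefore lies between $\sigma_t(e)/(1+c_0\kappa|e|^2r^2)$ and $\sigma_t(e)$. This holds for almost every $s$, and hence for all $s$ and $r$ by continuity. Taking $r\to0$ and $r=1$ proves (c). ∎

In particular, $\sigma_t=\delta_t$ in a CAT(0) pair.

## 3. The spectral measure of a segment

A **split pair** $(Z,V)$ is a CAT(0) pair with a $d$-isometric splitting $Z=V\times N$, where $V$ is a finite-dimensional Euclidean vector space. We write the action of $V$ as $z\mapsto z+v$.

These translations preserve $d'$, because $s\mapsto d'(z_1+sv,z_2+sv)$ is convex and bounded. Hence they preserve $\delta_t$. The quantities $d'(z,z+v)$ and $\delta_t(z,z+v)$ are homogeneous in $v$, and changing $z$ alters them by an amount bounded independently of $v$. So they do not depend on $z$. They define norms $|v|'$ and $\delta_t(v)$ on $V$. The norm $|\cdot|'$ is CAT(0), hence Euclidean.

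By (F5), each $(T_pZ,V)$ is again a split pair. The map $\log_p$ is $V$-equivariant and 1-Lipschitz for both metrics. The norms $|v|$, $|v|'$ and $\delta_t(v)$ are unchanged, the last by Lemma 2.2(b).

**Lemma 3.1.** *Let $(Z,V)$ be a split pair and $S\subset Z$ a finite set. There is an iterated tangent cone $Z^*$ of $Z$, split by some $V^*\supset V$ extending the action of $V$, such that the composition of logarithms $\Lambda:Z\to Z^*$ maps $S$ into one $V^*$-orbit. If $S$ has two points, $\Lambda$ can be chosen to preserve both distances between them.*

*Proof.* Suppose that $p,q\in S$ lie in different orbits. Write $T_pZ=V\times K$ and $u=\log_pq=(a,w)$, so that $w\neq0$. By (F5),
$$T_uT_pZ=(V\times\mathbb R)\times K'.$$
The map $\log_u\circ\log_p$ sends $p$ and $q$ into one orbit of $V\times\mathbb R$, and preserves both distances between them. Points that lay in one orbit still do. Repeat finitely many times. ∎

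**Lemma 3.2.** *Starting from any split pair $(Z_0,V_0)$, one can apply Lemma 3.1 repeatedly to get a sequence $(Z_n,V_n)$ with the following property. Let $H$ be the Hilbert completion of $\bigcup V_n$, and define the self-adjoint operator $1\le A\le b$ by $\langle Av,v\rangle=|v|'^2$. Then*
$$\delta_t(v)^2=\langle r_t(A)v,v\rangle\qquad\text{for all }t>0,\ v\in\textstyle\bigcup V_n.$$

*Proof.* For any such sequence, two-step chains inside orbits give "$\le$", by (2.2) and density.

For the converse, let $v\in V_n$, $t>0$ and $\varepsilon>0$. Choose a chain in $Z_n$ from some $z$ to $z+v$ of cost at most $\delta_t(v)+\varepsilon$. Apply Lemma 3.1 to its vertices. The image chain lies in one orbit, has displacement $v$, and costs no more. However the sequence is continued, (2.2) then gives
$$\langle r_t(A)v,v\rangle^{1/2}\le\delta_t(v)+\varepsilon.$$
By a diagonal enumeration, do this for all rational $t,\varepsilon$ and all $v$ in a countable dense subset of each $V_n$. Both sides are continuous in $v$ and $t$. ∎

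Let $e$ be a nonconstant segment in any pair, and let $s\in[0,1)$. Put
$$w=\dot e(s),\qquad Z_0=T_wT_{e(s)}X,\qquad V_0=\mathbb Rv,\tag{3.1}$$
with $v$ as in (F5). Then $|v|=|e|$, $|v|'=|e|'$ and $\delta_t(v)=\sigma_t(e)$.

Apply Lemma 3.2, and let $\mu_e$ be the spectral measure of $v$ with respect to $A$. It is the unique finite measure on $I$ with
$$\int r_t\,d\mu_e=\sigma_t(e)^2\qquad(t>0).$$
So it is independent of all choices, and is determined by $\dot e(s)$ and the tangent pair at $e(s)$. Put $\mu_e=0$ for constant $e$, and write $\mu_{xy}=\mu_{(x,y)}$.

The construction, Lemma 2.2 and the density of the span of the $r_t$ give the following properties.

- **(M1)** $\mu_e(I)=|e|^2$ and $\int\lambda\,d\mu_e=|e|'^2$.
- **(M2)** $\mu_{e(s)e(s')}=(s-s')^2\mu_e$ for all $s,s'\in[0,1]$.
- **(M3)** For germs at $p$, the measures $\varepsilon^{-2}\mu_{\alpha(\varepsilon)\beta(\varepsilon)}$ converge weakly to $\mu_{\alpha\beta}$. In a CAT(0) pair, $\mu_{xy}$ is weakly continuous in $(x,y)$.
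- **(M4)** In Lemma 3.2, translations preserve the measures of $Z_n$. For $u\in V_n$, the measure $\mu_{z,z+u}$ is the spectral measure of $u$.

## 4. Spectral gradients

Write $\|\psi\|_e$ for the norm of $\psi$ in $L^2(\mu_e)$. For $\psi\in C(I)$, call a function $g$ **$\psi$-bounded** on a set if
$$|\Delta_fg|\le\|\psi\|_f$$
for all segments $f$ with endpoints in that set. For constant $\psi$ this is a Lipschitz condition. Let $\mathcal L$ be the space of functions on $X$ that are Lipschitz on bounded sets.

Fix a free ultrafilter $\omega$ on $\mathbb N$. The *blow-up* of $g\in\mathcal L$ at $p$ is the Lipschitz function on $T_pX$ given on germs by
$$\alpha\mapsto\lim_\omega n\big(g(\alpha(1/n))-g(p)\big).$$
It depends linearly on $g$. By (M3), if $g$ is $\psi$-bounded near $p$, then its blow-up is $\psi$-bounded everywhere.

**Lemma 4.1.** *For every segment $e$ there is a linear map $\nabla_e:\mathcal L\to L^2(\mu_e)$ with the following properties.*

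*(i) $\int\nabla_eg\,d\mu_e=\Delta_eg$.*

*(ii) If $g$ is $\psi$-bounded on a neighbourhood of $e$, then*
$$\Big|\int h\,\nabla_eg\,d\mu_e\Big|\le\|\psi h\|_e\qquad\text{for all }h\in L^2(\mu_e).$$

In particular, $\|\nabla_eg\|_e$ is at most the Lipschitz constant of $g$ near $e$.

*Proof.* We linearize by invariant means, a device from Banach space theory [Li]. On a split pair $(Z,V)$, fix a point $o$ and a translation invariant mean $\mathfrak m$ on the bounded functions on $V$. For a Lipschitz function $g$, define its *average* by
$$\bar g(z)=\mathfrak m_a\big(g(z+a)-g(o+a)\big).$$
Averaging is linear and preserves $\psi$-boundedness.

The function $a\mapsto g(z_1+a)-g(z_2+a)$ is bounded. Invariance of $\mathfrak m$ therefore shows that
$$\bar g(z+u)-\bar g(z)=\mathfrak m_a\big(g(z+a+u)-g(z+a)\big)$$
does not depend on $z$. It is additive and Lipschitz in $u$, so it is a linear functional $\ell(u)$. An identity $\bar g(z+u)=\bar g(z)+\ell(u)$ for $u\in V$ survives blow-ups, and it survives averaging over a larger space.

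We may assume $e$ is nonconstant. For each $s\in[0,1)$, fix a sequence as in Lemma 3.2 starting from (3.1). Given $g\in\mathcal L$, blow it up twice to get a function on $Z_0$, and average over $V_0$. Then blow up to $Z_1$, average over $V_1$, and so on. This yields a bounded linear functional $\ell_{s,g}$ on $H$ that depends linearly on $g$.

If $g$ is $\psi$-bounded near $e$, then (M4) and density give
$$|\ell_{s,g}(u)|\le|\psi(A)u|\qquad(u\in H).$$
If $g\circ e$ is differentiable at $s$, the function on $Z_0$ is linear along $\mathbb Rv$, and so $\ell_{s,g}(v)=(g\circ e)'(s)$.

By Hahn–Banach, extend the Lebesgue integral to a positive functional $\int^*$ on all bounded functions on $[0,1)$. The map $h\mapsto h(A)v$ is an isometry from $L^2(\mu_e)$ into $H$. So the Riesz theorem defines $\nabla_eg$ by
$$\int h\,\nabla_eg\,d\mu_e=\int^*\ell_{s,g}\big(h(A)v\big)\,ds.$$
Properties (i) and (ii) follow. ∎

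**Lemma 4.2.** *Let $\phi$ be a polynomial, $g_0,g_1\in\mathcal L$ and $K\geq0$. Suppose that, for every $c\in\mathbb R$, the function $g_1-cg_0$ is $K(\phi-c)$-bounded near $e$. Then $\nabla_eg_1=\phi\,\nabla_eg_0$.*

*Proof.* Cut $I$ into $m$ equal intervals $B_j$, and choose $c_j$ with $|\phi-c_j|=O(1/m)$ on $B_j$. By Lemma 4.1(ii),
$$\|1_{B_j}(\nabla_eg_1-c_j\nabla_eg_0)\|_e=O(1/m).$$
Squaring and summing gives $\|\nabla_eg_1-\sum_jc_j1_{B_j}\nabla_eg_0\|_e^2=O(1/m)$. Let $m\to\infty$. ∎

**Lemma 4.3.** *For every point $z$ and every segment $e$,*
$$\nabla_eD'(z,\cdot)=\lambda\,\nabla_eD(z,\cdot).$$

*Proof.* We claim that for $u,w\in T_pX$ and $c\in\mathbb R$,
$$|\langle u,w\rangle'-c\langle u,w\rangle|\le|u|\,\|\lambda-c\|_{(0,w)}.\tag{4.1}$$
Granting this, integrate (F3) along a segment $f$ and use $\mu_{0,\dot f(s)}=\mu_f$. We find that $D'(z,\cdot)-cD(z,\cdot)$ is $2R(\lambda-c)$-bounded on $B(z,R)$. Lemma 4.2 then finishes the proof.

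To prove (4.1), assume $w\ne0$. Apply Lemma 3.1 to the split pair $(T_wT_pX,\mathbb Rv)$ and the set $\{\log_ww,\log_wu\}$. Then continue as in Lemma 3.2.

The map $\Lambda\circ\log_w$ sends $\tau w$ to $o+\tau v$ and $u$ to $o+\hat u$, for some point $o$ and some $\hat u\in V^*$. It is 1-Lipschitz and preserves $d(u,w)$. So the function
$$\tau\mapsto d(u,\tau w)^2-|\hat u-\tau v|^2$$
is nonnegative on $[0,\infty)$ and vanishes at $\tau=1$. By (F1) it is affine, hence identically zero.

Thus $|\hat u|=|u|$ and $\langle\hat u,v\rangle=\langle u,w\rangle$. The same argument for $d'$ gives $\langle\hat u,Av\rangle=\langle u,w\rangle'$. The left side of (4.1) is therefore $|\langle\hat u,(A-c)v\rangle|$, and Cauchy–Schwarz in $H$ applies. ∎

## 5. Symmetry and the proof of Theorem A

For $e=(x,y)$, put $k_e=\frac12(D(x,\cdot)-D(y,\cdot))$, so that $\Delta_fk_e=\langle e,f\rangle$. By (F3),
$$\langle e,f\rangle=\int_0^1\big\langle(\log_{f(s)}x,\log_{f(s)}y),(0,\dot f(s))\big\rangle\,ds.$$
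By (F2) and (F4), $k_e$ is therefore $C|e|$-Lipschitz. Here $C=1$ if $\kappa=0$, and $C=1+\kappa(\operatorname{diam}X)^2$ otherwise.

Define signed measures $\nu_{e,f}$ and, for bounded Borel $\psi$, numbers $\langle e,f\rangle_\psi$ by
$$\nu_{e,f}=(\nabla_fk_e)\,\mu_f,\qquad\langle e,f\rangle_\psi=\int\psi\,d\nu_{e,f}.$$
They are additive in $e$, since $k_{(x,y)}+k_{(y,z)}=k_{(x,z)}$. Lemmas 4.1 and 4.3 give
$$\langle e,f\rangle_1=\langle e,f\rangle,\qquad\langle e,f\rangle_\lambda=\langle e,f\rangle',\qquad|\langle e,f\rangle_\psi|\le C|e|\,\|\psi\|_f.\tag{5.1}$$

The next proposition is the central step.

**Proposition 5.1.** *We have $\nu_{e,f}=\nu_{f,e}$ and $\nu_{e,e}=\mu_e$. For every bounded Borel $\psi$,*
$$\|\psi\,\nabla_ek_f\|_e\le C\|\psi\|_f.\tag{5.2}$$

*Proof.* Let $\phi$ be a polynomial for which $\langle\cdot,\cdot\rangle_\phi$ is symmetric. We show that (5.2) holds for $\psi\in\operatorname{span}(1,\phi)$, and that $\langle\cdot,\cdot\rangle_{\lambda\phi}$ is symmetric. Fix a point $o$.

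For such $\psi$, put $k_f^\psi(z)=\langle(o,z),f\rangle_\psi$. Then
$$\Delta_ek_f^\psi=\langle e,f\rangle_\psi=\langle f,e\rangle_\psi.$$
Applying (5.1) in both orders shows that $k_f^\psi$ is both $C\|\psi\|_f$-Lipschitz and $C|f|\psi$-bounded. The function $k_f^1-k_f$ is constant. So the second property and Lemma 4.2 give $\nabla_ek_f^\psi=\psi\nabla_ek_f$. The first property then gives (5.2).

Now fix $e$ and put $G_\psi(z)=\langle(o,z),e\rangle_{\lambda\psi}$. By (5.2),
$$|\Delta_fG_\psi|=\Big|\int\lambda\psi\,\nabla_ek_f\,d\mu_e\Big|\le C\|\lambda\|_e\|\psi\|_f.$$
Lemma 4.2 gives $\nabla_fG_\phi=\phi\nabla_fG_1$. By (5.1), $G_1-k'_e$ is constant. Hence Lemma 4.3 gives
$$\nabla_fG_\phi=\lambda\phi\,\nabla_fk_e.$$
Integrating against $\mu_f$ yields $\langle f,e\rangle_{\lambda\phi}=\langle e,f\rangle_{\lambda\phi}$, as required.

By induction from $\phi=1$, the measures $\nu_{e,f}$ and $\nu_{f,e}$ have the same moments. So they are equal. Hence (5.2) holds for all polynomials, and by approximation for all bounded Borel functions.

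Finally, let $e=(x,y)$. On the $\varepsilon$-neighbourhood of $e$ we have $d(x,\cdot)+d(y,\cdot)\le|e|+2\varepsilon$, so $k_e$ is $(|e|+2\varepsilon)$-Lipschitz there. Thus $\|\nabla_ek_e\|_e\le|e|=\|1\|_e$, while $\int\nabla_ek_e\,d\mu_e=|e|^2$. Equality in Cauchy–Schwarz gives $\nabla_ek_e=1$. ∎

So $\nu$ is symmetric and additive in both arguments, with diagonal $\mu$. Expanding gives
$$\nu_{(x,y),(z,w)}=\tfrac12(\mu_{xw}+\mu_{yz}-\mu_{xz}-\mu_{yw}).\tag{5.3}$$
Write $D_\psi(x,y)=\int\psi\,d\mu_{xy}$, and $d_\psi=\sqrt{D_\psi}$ when $\psi\ge0$. Applying (5.2) to $\sqrt\psi$ gives
$$|\langle e,f\rangle_\psi|\le C\,d_\psi(e)\,d_\psi(f)\qquad(\psi\ge0).\tag{5.4}$$

For $f=(x,y)$ we have $\mu_{zy}-\mu_{zx}=\nu_{(z,x),f}+\nu_{(z,y),f}$. So by (5.1), for continuous $\psi$,
$$D_\psi(z,\cdot)\ \text{ is }2CR\psi\text{-bounded on }B(z,R).\tag{5.5}$$
Lemma 4.2 now gives $\nabla_fD_\psi(z,\cdot)=\psi\nabla_fD(z,\cdot)$ for polynomials $\psi$. Integrating and comparing moments, we obtain
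$$\mu_{zy}-\mu_{zx}=\big(\nabla_fD(z,\cdot)\big)\,\mu_f.\tag{5.6}$$

**Lemma 5.2.** *Every $d_\psi$ satisfies the triangle inequality.*

*Proof.* If $\kappa=0$, this follows at once from (5.3) and (5.4). In general, by approximation, we may assume that $\psi$ is a positive polynomial. Fix a point $z$ and a segment $e$. The function $D_\psi(z,e(s))$ is Lipschitz by (5.5). It suffices to show that at each point of differentiability,
$$\Big|\frac d{ds}D_\psi(z,e(s))\Big|\le2\,d_\psi(z,e(s))\,d_\psi(e).\tag{5.7}$$

Let $p=e(s)$. By (M2) we may assume $p\neq z$. Let $z_\theta$ be the point with parameter $\theta\in(0,1)$ on $(p,z)$, and put
$$g_\phi=D_\phi(z,\cdot)-\theta^{-1}D_\phi(z_\theta,\cdot).$$
By (F3), the blow-up of $g_1$ at $p$ vanishes. By (5.5), the blow-up of $g_\psi-cg_1$ is $K(\psi-c)$-bounded, with $K$ independent of $c$. Lemmas 4.2 and 4.1(i), applied in the pair $T_pX$, show that the blow-up of $g_\psi$ vanishes too.

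Put $f_\varepsilon=(p,e(s+\varepsilon))$. The left side of (5.7) is therefore at most
$$\theta^{-1}\limsup_{\varepsilon\to0}\varepsilon^{-1}\big|2\langle(z_\theta,p),f_\varepsilon\rangle_\psi+D_\psi(f_\varepsilon)\big|.$$
The open ball $B(p,2\theta d(p,z))$ is itself a pair. It has the same tangent cones as $X$, hence the same measures $\mu$, and by (5.3) the same $\nu$. Its constant $C_\theta$ in (5.4) tends to $1$ as $\theta\to0$. By (M2), the last display is at most $2C_\theta\,d_\psi(z,p)\,d_\psi(e)$. This proves (5.7). ∎

**Proof of Theorem A.** Use the pair (2.1) and the variable $\rho=\sqrt{\lambda-1}$. Part 1 is (M1). Part 2 is Lemma 5.2 together with (M2), which also shows that $X_\psi$ is geodesic. If $\kappa=0$, then $C=1$, and (5.3), (5.4) and (F4) show that $X_\psi$ is CAT(0). ∎

*Remark.* The same results cover an arbitrary affine map between CAT(0) spaces, even a discontinuous one. Use the pair $D=d_X^2+F^*d_Y^2$ and $D'=d_X^2+2F^*d_Y^2$. Then $d_X^2=D_{2-\lambda}$ and $F^*d_Y^2=D_{\lambda-1}$.

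## 6. Local splitting

Let $X$ and $F$ be as in Theorem B, and let $p\in X$. Choose $\kappa,r>0$ so that $\bar B(p,30r)$ is CAT(κ) and is mapped into a CAT(κ) ball, both of diameter at most $1/\sqrt\kappa$. Local geodesics in these balls are geodesics.

Put $U=\bar B(p,10r)$. Every nonconstant segment in $U$ extends to one of length $20r$, whose image has length at most $1/\sqrt\kappa$. So $F$ is Lipschitz on $U$, and (2.1) makes $U$ a complete pair. Write $d_B=d_{1_B}$.

**Proposition 6.1.** *For every Borel set $B\subset I$ and all $x,y\in B(p,r)$, there is $q\in U$ with $d_B(q,y)=0$ and $d_{B^c}(q,x)=0$.*

*Proof.* Assume first that $B$ is open in $I$.

**Step 1.** *Let $q,y$ be interior points of $U$ with $\ell=d_B(q,y)>0$, and let $0<\eta<1$. Every ball around $y$ contains a nonconstant segment $f$ with*
$$d_{B^c}(f)\le\eta|f|,\qquad\Delta_fD(q,\cdot)\ge2(1-\eta)\ell\,|f|.$$

Suppose that some ball contains no such segment. Since $g=D(q,\cdot)$ is Lipschitz, there is $K$ such that all segments in that ball satisfy
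$$|\Delta_fg|^2\le4(1-\eta)^2\ell^2|f|^2+K\,d_{B^c}(f)^2.$$
Let $E\subset B$ be compact. Choose a continuous $\chi\ge0$ that equals $0$ on $E$ and $1$ on $B^c$. Then $g$ is $\psi$-bounded on the ball, where $\psi^2=4(1-\eta)^2\ell^2+K\chi$.

Let $f$ be the final piece of $(q,y)$ of small relative length $\theta$. By (M2), (5.6) and Lemma 4.1(ii) with $h=1_E$,
$$(2\theta-\theta^2)\,\mu_{qy}(E)=\int_E\nabla_fg\,d\mu_f\le2(1-\eta)\ell\,\theta\,\mu_{qy}(E)^{1/2}.$$
Letting $\theta\to0$ gives $\mu_{qy}(E)^{1/2}\le(1-\eta)\ell$. This contradicts the inner regularity of $\mu_{qy}$.

**Step 2.** *Let $q,y,\ell$ be as in Step 1, and let $y_\varepsilon$ be the point with parameter $\varepsilon$ on $(q,y)$. For every $\zeta>0$ and all small $\varepsilon$, there is $q^*\in U$ with*
$$d_B(q^*,y_\varepsilon)\le\zeta\varepsilon,\qquad d_{B^c}(q^*,q)\le\zeta\varepsilon.$$

Put $n=d_{B^c}(q,y)$. Fix $R>0$ so large that $\theta=\ell/(\ell+R)$ satisfies $\theta n<\zeta$. Apply Step 1 to $q$ and $y_\varepsilon$, with $\eta=\varepsilon$ and the ball $B(y_\varepsilon,\varepsilon^2)$. Extend the resulting segment forwards to a segment $(a,\xi)$ of length $R\varepsilon$.

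By (M2), $d_{B^c}(a,\xi)=o(\varepsilon)$. The convexity in (F3) and the slope bound of Step 1 give
$$D(q,\xi)\ge\varepsilon^2\big((\ell+R)^2+n^2\big)-o(\varepsilon^2).$$
Let $q^*$ be the point with parameter $\theta$ on $(q,\xi)$. By (F3) again,
$$\begin{aligned}D(a,q^*)&\le(1-\theta)D(a,q)+\theta D(a,\xi)-\theta(1-\theta)D(q,\xi)+o(\varepsilon^2)\\&\le(1-\theta)^2n^2\varepsilon^2+o(\varepsilon^2).\end{aligned}$$
On the other hand, $d_{B^c}(q,q^*)=\theta\,d_{B^c}(q,\xi)=\theta n\varepsilon+o(\varepsilon)$. So $d_{B^c}(a,q^*)\ge(1-\theta)n\varepsilon-o(\varepsilon)$. Since $D=d_B^2+d_{B^c}^2$, we get $d_B(a,q^*)=o(\varepsilon)$. This proves the claim.

**Step 3.** Let $x,y\in B(p,r)$. For $K\ge1$, put $\Psi=d_B(\cdot,y)+Kd_{B^c}(\cdot,x)$. Ekeland's variational principle [E] on $U$ gives a point $q=q_K$ with
$$\Psi(q)+\tfrac12d(q,x)\le\Psi(x)\le2r,\qquad\Psi(q^*)\ge\Psi(q)-\tfrac12d(q,q^*)\quad\text{for all }q^*\in U.$$
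In particular, $q\in B(p,5r)$. If $\ell=d_B(q,y)>0$, Step 2 gives $q^*$ with
$$\Psi(q^*)\le\Psi(q)-\varepsilon\ell+(1+K)\zeta\varepsilon,\qquad d(q,q^*)\le\varepsilon\ell+2\zeta\varepsilon.$$
For small $\zeta$ this is a contradiction. Hence $d_B(q_K,y)=0$ and $d_{B^c}(q_K,x)\le2r/K$. The points $q_K$ form a Cauchy family as $K\to\infty$, and their limit is the required point.

Finally, let $B$ be Borel. Choose open sets $B_j\supset B$ with $\mu_{xy}(B_j\setminus B)\to0$, and let $q_j$ be the corresponding points. Then $d_B(q_j,y)=0$ and
$$d_{B^c}(q_j,x)=d_{B_j\setminus B}(q_j,x)=d_{B_j\setminus B}(y,x)\to0.$$
So $(q_j)$ is Cauchy, and we take its limit. ∎

## 7. Proofs of Theorem B and Corollary C

We return to the variable $\rho$. The measures are determined by tangent pairs, so those constructed in different balls agree on short segments. By (M2), each local geodesic $\gamma$ has a well-defined measure
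$$\mu_\gamma=\varepsilon^{-2}\mu_{\gamma(s)\gamma(s+\varepsilon)}\qquad(\varepsilon\text{ small}).$$
The formula for the speed of $F\circ\gamma$ follows from (M1).

Fix $B$. By Proposition 6.1, each $p\in X$ has an open neighbourhood
$$W=\{q\in U: d_B(q,p)<r/2,\ d_{B^c}(q,p)<r/2\}$$
that is an isometric product $W_1\times W_2$, with factor metrics $d_B$ and $d_{B^c}$. Call $W$ a *box*. Its factors are isometric to convex subsets of $U$.

Call a path *horizontal* if its second coordinate in boxes is locally constant, and *vertical* if its first coordinate is. These notions do not depend on the boxes, and changes of box coordinates are locally products of isometries. We globalize by the classical rectangle argument from the proof of de Rham's theorem.

**Leaves.** Fix $o\in X$. Let $L_1$ be the set of endpoints of horizontal Lipschitz paths from $o$, with the length metric given by horizontal paths. Define $L_2$ in the same way with vertical paths.

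These spaces are locally isometric to factors of boxes. They are also complete. Indeed, a Cauchy sequence converges in $X$, and its tail lies in one slice of a box around the limit.

**Rectangles.** Let $\alpha$ and $\beta$ be horizontal and vertical Lipschitz paths from $o$. A *rectangle* is a continuous map $R:[0,1]^2\to X$ that is horizontal in $s$ and vertical in $t$, with $R(s,0)=\alpha(s)$ and $R(0,t)=\beta(t)$.

On a cell mapped into a box, $R$ has the form $(R_1(s),R_2(t))$. Subdividing into such cells shows that $R$ is unique. It also shows that corresponding pieces of the paths $R(\cdot,t)$ have equal lengths, and likewise for the paths $R(s,\cdot)$. So $R$ is Lipschitz, with a constant depending only on $\alpha$ and $\beta$.

A rectangle on $[0,s_0)\times[0,1]$ therefore extends to $s=s_0$, by completeness. A rectangle on $[0,s_0]\times[0,1]$ extends a little further: cover its last vertical side by finitely many boxes, and carry a short piece of $\alpha$ through them. Hence $R$ exists.

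**The splitting.** Fix a grid whose cells $R$ maps into boxes. If $\tilde\alpha,\tilde\beta$ are uniformly close to $\alpha,\beta$, their rectangle $\tilde R$ is obtained cell by cell in the same boxes.

Follow the side $\tilde R(1,\cdot)$. It shows that the first coordinate of $\tilde R(1,1)$ is the image of $\tilde\alpha(1)$ under a fixed composition of local isometries. In the same way, the second coordinate is the image of $\tilde\beta(1)$ under a fixed local isometry.

Homotopies in $L_i$ can be taken through Lipschitz paths. So $R(1,1)$ depends only on the homotopy classes of $\alpha$ and $\beta$. We obtain a local isometry from the product of the universal covers,
$$\tilde L_1\times\tilde L_2\to X,$$
which respects the local product structures. Its domain is complete, so it is a covering [BH, I.3.28]. Since $X$ is simply connected, it is an isometry. Put $X_B=\tilde L_1$ and $X_{B^c}=\tilde L_2$. By construction, the $X_B$-component of $\gamma$ has squared speed $\mu_\gamma(B)$.

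**Assertions 1 and 2.** Let $\Sigma$ be the closure of the union of the supports of all $\mu_\gamma$. If $\Sigma$ has two points, a half-line $B$ whose endpoint lies strictly between them gives a nontrivial splitting. This proves assertion 1.

Suppose that $\Sigma$ is infinite. Then there are infinitely many disjoint Borel sets $B_j$ with $X_{B_j}$ nontrivial. Extend a short geodesic in the $X_{B_j}$-fibre through $o$ to a fixed small length $r$, and call its endpoint $x_j$. The measure $\mu_{ox_j}$ is carried by $B_j$, so
$$d(x_i,x_j)\ge d_{B_j}(x_i,x_j)=r\qquad(i\ne j).$$
Since $r$ can be arbitrarily small, $X$ is not locally compact.

So if $X$ is locally compact, then $\Sigma=\{\rho_1,\dots,\rho_n\}$. The map $X\to\prod X_{\{\rho_i\}}$ preserves distances locally. It is locally onto by repeated use of Proposition 6.1. It is thus a covering of a simply connected space, and hence an isometry. This proves assertion 2, and Theorem B. ∎

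**Proof of Corollary C.** For part 1, take $Z=X_\psi$ with $\psi=1-\rho^2$ in Theorem A. The converse is clear. For parts 2 and 3, rescaling one factor of a nontrivial product gives an affine map that is not a dilation. The other implications follow from Theorem B(1). ∎
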